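\documentclass[12pt]{amsart}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amssymb,bm}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{conjecture}[lemma]{Conjecture}
\newtheorem{question}[lemma]{Question}
\numberwithin{equation}{section}
\newcommand{\la}{\lambda}
\newcommand{\bl}{{\bm\lambda}}
\newcommand{\bs}{{\bm\sigma}}
\newcommand{\eps}{\varepsilon}
\newcommand{\D}{\mathcal D}
\newcommand{\Z}{\mathcal Z}
\newcommand{\A}{\mathsf a}
\newcommand{\Lg}{\mathsf l}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{The $b$-conjecture for almost all types of bipartite maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The $b$-conjecture of Goulden and Jackson predicts that certain polynomials $h^\tau_{\mu,\nu}(\beta)$, defined through Jack symmetric functions, count rooted bipartite maps by a statistic of non-orientability. Do\l\k ega found their top-degree part for unicellular maps, and Chapuy and Do\l\k ega settled the unicellular case.

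We prove the conjecture, in a refined form, for a proportion $1-o(1)$ of all triples of partitions of $n$. We also prove it for all but finitely many triples whose smallest parts satisfy $1/a+1/b+1/c<1$, and for all but finitely many triples of rectangular partitions. In the first two ranges we find the top-degree coefficient asymptotically. Finally, we show that unhandled maps do not give this coefficient for general face distributions, which answers two questions of Do\l\k ega in the negative. The full conjecture remains open.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Bipartite maps and Jack polynomials}
Consider a rooted bipartite map with $n$ edges on a closed surface, orientable or not. Its \emph{type} is the triple $(\mu,\nu;\tau)$ of partitions of $n$ formed by the black degrees, the white degrees and the halved face degrees. The number
\[ g=n+2-\ell(\mu)-\ell(\nu)-\ell(\tau) \]
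is twice its genus. With $\alpha=1+\beta$, Goulden and Jackson \cite{GJa} defined $h^\tau_{\mu,\nu}(\beta)$ as the coefficient of $p_\mu\otimes p_\nu\otimes p_\tau$ in
\begin{equation}\label{eq:def}
n\alpha\,\log\sum_\la\frac{J^{(\alpha)}_\la\otimes J^{(\alpha)}_\la\otimes J^{(\alpha)}_\la}{\langle J^{(\alpha)}_\la,J^{(\alpha)}_\la\rangle_\alpha}.
\end{equation}
Here $J^{(\alpha)}_\la$ is the Jack symmetric function and $p_\mu$ is a product of power sums. We rely on the following results.

\begin{theorem}\label{thm:known}\leavevmode
\begin{enumerate}
\item[(a)] \cite{JV,GJb} The values $h^\tau_{\mu,\nu}(0)$ and $h^\tau_{\mu,\nu}(1)$ count, respectively, the orientable and all rooted maps of type $(\mu,\nu;\tau)$.
\item[(b)] \cite{LC,DF}, see \cite[Lemma 4.3]{Dol}. If $g<0$ then $h^\tau_{\mu,\nu}=0$. Otherwise there are rational numbers $a_i$ with
\begin{equation}\label{eq:ai}
h^\tau_{\mu,\nu}(\beta)=\sum_{0\le i\le g/2}a_i\,\beta^{g-2i}(1+\beta)^i .
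\end{equation}
\item[(c)] \cite[Theorems 2.6 and 3.9]{Moz} The coefficients of \eqref{eq:def} in degree $n$ lie in $\mathbb Z[\beta]$. The same holds with any number of tensor factors in place of three.
\end{enumerate}
\end{theorem}

\begin{conjecture}[$b$-conjecture \cite{GJa}]\label{conj}
One has $h^\tau_{\mu,\nu}(\beta)=\sum_M\beta^{\eta(M)}$, summed over rooted maps of type $(\mu,\nu;\tau)$, for a statistic $\eta$ with nonnegative integer values that vanishes exactly on orientable maps.
\end{conjecture}

By (a), such a statistic exists for a given type if and only if $h^\tau_{\mu,\nu}\in\mathbb N[\beta]$. By (c) the $a_i$ are integers, so it suffices that they be nonnegative. This stronger assertion is the \emph{refined $b$-conjecture} of \cite{Moz}; see also \cite[Section 6.2]{Dol}.

\subsection{$b$-conjecture and main result}
For $\tau=(n)$, Do\l\k ega \cite[Theorems 1.4 and 1.5]{Dol} proved the conjectured formula at $\beta\in\{-1,0,1\}$, and for all $\beta$ in genus at most $2$. He showed that the top-degree coefficient $a_0$ then counts the so-called unhandled maps. Chapuy and Do\l\k ega \cite{CD} proved the conjecture for the sum over all $\tau$ of a given length, which settles the case $\tau=(n)$. Recently Thibon \cite{Thi} obtained the cases where one partition is a hook and either $g\le4$ or, by computer, its first part is at most $9$. Outside the immediate range $g\le 1$, these results require one partition to have a special shape, or to be summed over.

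Our main theorem needs no such requirement. Write $m_r(\mu)$ for the number of parts of $\mu$ equal to $r$, and $z_\mu=\prod_r r^{m_r(\mu)}m_r(\mu)!$. Let $\delta(\mu)$ be the least $\delta\ge0$ such that $m_r(\mu)\le n^{r\delta}$ for all $r$. Put
\[ \xi=\frac{m_1(\mu)m_1(\nu)+m_1(\mu)m_1(\tau)+m_1(\nu)m_1(\tau)}{n}. \]

\begin{theorem}\label{thm:main}
Fix $\eps>0$ and $A\ge1$. Suppose that $\mu,\nu,\tau\vdash n$ satisfy one of the conditions
\begin{enumerate}
\item[(I)] $\delta(\mu)+\delta(\nu)+\delta(\tau)\le1-\eps$;
\item[(II)] $m_r(\mu),\,m_r(\nu),\,m_r(\tau)\le A^r\sqrt n$ for all $r\ge1$.
\end{enumerate}
If $n$ is large enough in terms of $\eps$ and $A$, then all the $a_i$ in \eqref{eq:ai} are positive integers, so Conjecture~\ref{conj} holds for $(\mu,\nu;\tau)$. Moreover, uniformly,
\[ a_0=[\beta^g]\,h^\tau_{\mu,\nu}(\beta)=(1+o(1))\,e^{-\xi}\,\frac{n^2\,n!}{z_\mu z_\nu z_\tau}. \]
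\end{theorem}

For example, (II) holds whenever each partition has at most $A\sqrt n$ parts.

\begin{corollary}\label{cor}
The refined $b$-conjecture holds
\begin{enumerate}
\item[(a)] for a proportion $1-o(1)$ of all triples of partitions of $n$, as $n\to\infty$;
\item[(b)] for all but finitely many triples whose smallest parts $a,b,c$ satisfy $\frac1a+\frac1b+\frac1c<1$;
\item[(c)] for all but finitely many triples of rectangular partitions;
\item[(d)] for every triple whose smallest parts are at least $2$, $3$ and $d_0$, where $d_0$ is an absolute constant. For these triples the Matching-Jack conjecture of \cite{GJa} holds too.
\end{enumerate}
\end{corollary}

Our proof does not construct a statistic. The next result shows that the one used in \cite{Dol}, La Croix's measure of non-orientability \cite[Definition 3.1]{Dol}, cannot serve in general.

\begin{theorem}\label{thm:mon}
Let $p$ be a large prime and $\mu=\nu=\tau=(3^p)$. The top-degree coefficient of $h^\tau_{\mu,\nu}$ is $2(p+1)$, while there are at least $3p-O(1)$ unhandled maps of this type. Hence no measure of non-orientability in the sense of \cite{Dol} satisfies Conjecture~\ref{conj}, and the first two questions of \cite[Section 6.2]{Dol} have negative answers.
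\end{theorem}

\subsection{Related problems}
We show that $\sum_ia_ix^i$ has no zero with $\Re x\ge0$. For this we estimate \eqref{eq:def} at complex values of $\alpha$. At $\alpha=1$, the dominance of the trivial and sign characters when $\frac1a+\frac1b+\frac1c<1$ is known from the work of Liebeck and Shalev \cite{LiS} and of M\"uller and Schlage-Puchta \cite{MS}. Our bound on Jack characters is modelled on that of Larsen and Shalev \cite{LaS}, and the quantity $n^{\delta(\mu)}$ appears in \cite{Tey}. In place of the Murnaghan--Nakayama rule we use an inverse Pieri rule; explicit rules of that kind are due to Lassalle and Schlosser \cite{LSch}. In case (II) we control a $1/n$-expansion through its degree, in the spirit of \cite{CGTV}.

\subsection{Organization of the paper}
Section~\ref{sec:prel} fixes the notation and Section~\ref{sec:row} bounds Jack characters. Sections~\ref{sec:far} and~\ref{sec:near} estimate the negligible and the dominant terms of \eqref{eq:def}. Theorem~\ref{thm:main} is proved in Section~\ref{sec:zeros}. Section~\ref{sec:flat} treats flat types and proves Corollary~\ref{cor} and Theorem~\ref{thm:mon}. We close with open questions.

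\section{Preliminaries}\label{sec:prel}

\subsection{Partitions}
A box $(i,j)$ of $\la$ has arm $\A=\la_i-j$, leg $\Lg=\la'_j-i$ and \emph{weight} $w=\max(i,j)$. Put $H_\la=\prod(\A+\Lg+1)$ and $W_\la=\prod w$. We write $\la=(m,\rho)$ if $\la$ has first row $m$ and remaining rows $\rho$. Diagrams are always placed at the origin, so that $\rho\subset\la$. If $m\ge\la_1'$, then $H_\la/H_\rho\le(2m)^m$ and $W_\la/W_\rho=\prod_{j\le m}\max(j,\la'_j)\ge m!$. By symmetry and induction,
\begin{equation}\label{eq:HW}
H_\la\le(2e)^{|\la|}W_\la .
\end{equation}
A \emph{tuple} $\bl=(\la^1,\dots,\la^q)$ is a sequence of nonempty partitions. Its boxes, rows and columns are those of its members, and symbols such as $H_\bl$ denote products over the members. There are at most $4^d$ tuples of total size $d$. There are $e^{O(\sqrt d)}$ partitions of size at most $d$.

\subsection{Jack polynomials}
We use the parameter $y=1/\alpha$, so that $\langle p_\la,p_\mu\rangle=\delta_{\la\mu}z_\la y^{-\ell(\la)}$. For $y>0$ the associated norm is $\|\cdot\|$. The \emph{content} of a box is $c=j-1-y(i-1)$, and $(y)_n$ is the rising factorial. Let $Q_\la$ be the Jack function of \cite[VI.10]{Mac}, and put
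\[ K_\la=y^{|\la|}J_\la^{(1/y)}=Q_\la\prod_{\la}(\A+1+y\Lg),\qquad
N_\la(y)=\langle K_\la,K_\la\rangle=\prod_{\la}(\A+1+y\Lg)(\A+y+y\Lg). \]
The $K_\la$ are orthogonal, their coefficients are polynomials in $y$, and $K_\la$ has degree $\la_1$ in each variable. We need the following standard facts \cite{Sta,Mac}.

\emph{One row.} The functions $Q_a=Q_{(a)}$ satisfy $\sum_aQ_at^a=\exp(y\sum_rp_rt^r/r)$. For $\kappa\vdash a$ one has $\langle p_\kappa,Q_a\rangle=1$, while $\langle p_\kappa,e_a\rangle=\pm y^{-\ell(\kappa)}$ for the elementary function $e_a$.

\emph{Pieri rule.} $Q_aQ_\sigma=\sum\psi_{\la/\sigma}Q_\la$, summed over horizontal strips $\la/\sigma$ of size $a$. Here $\psi_{\la/\sigma}$ is a product over the boxes of $\sigma$ whose row meets the strip and whose column does not. Each factor is a ratio of two numbers of the form $(\A+y+y\Lg)/(\A+1+y\Lg)$.

\emph{Duality.} The homomorphism $p_r\mapsto(-1)^{r-1}yp_r$ is an isometry from parameter $1/y$ to parameter $y$. It sends $Q_a$ to $e_a$ and $K_{\la'}$ to $y^{-|\la|}K_\la$.

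Duality gives $\langle p_\mu,K_\la\rangle=\pm z_\mu[p_\mu]J^{(y)}_{\la'}$. The Knop--Sahi formula \cite{KS} writes the monomial coefficients of $J^{(y)}_{\la'}$ as sums of products of linear factors, indexed by boxes outside the first column. Therefore
\begin{equation}\label{eq:deg}
\langle p_\mu,K_\la\rangle\ \text{ is a polynomial in $y$ of degree at most }|\la|-\la_1 .
\end{equation}

\subsection{Expansion over tuples}
For a set $S$ of indices, let $\mu_S$ consist of the corresponding parts of $\mu$. We often use the identity $\langle p_\mu,ff'\rangle=\sum_S\langle p_{\mu_S},f\rangle\langle p_{\mu_{S^c}},f'\rangle$. For a tuple of size $n$ with $q$ members, put
\[ T_\bl(y)=\frac{(-1)^{q-1}}q\,\frac{\langle p_\mu,K_\bl\rangle\langle p_\nu,K_\bl\rangle\langle p_\tau,K_\bl\rangle}{N_\bl(y)} . \]
Expanding the logarithm in \eqref{eq:def} gives
\begin{equation}\label{eq:Theta}
\Theta(y):=y^g\,h^\tau_{\mu,\nu}(1/y-1)=\sum_ia_i\,y^i(1-y)^{g-2i}=\frac{ny}{z_\mu z_\nu z_\tau}\sum_\bl T_\bl(y).
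\end{equation}
The tuple consisting of the single row $(n)$ has $T_{(n)}=n!^2/(y)_n$. It contributes
\[ R(y)=\frac{n\cdot n!^2}{z_\mu z_\nu z_\tau\,(1+y)_{n-1}} . \]
By duality,
\begin{equation}\label{eq:dual}
y\,T_\bl(y)=(-y)^g\,y^{-1}T_{\bl'}(1/y).
\end{equation}
For $k<n/3$, we say that $\bl$ has \emph{level} $k$ if it has a row of length $n-k$.

\subsection{Standing assumptions}
In case (I), round $\delta(\mu),\delta(\nu),\delta(\tau)$ up to positive multiples $\delta_\mu,\delta_\nu,\delta_\tau$ of $\eps/6$. There are finitely many possibilities, so we regard these as fixed. Set $\varpi=1$. In case (II), set $\delta_\mu=\delta_\nu=\delta_\tau=0.3$ and $\varpi=n^{-1/2}$. In both cases redefine $\eps=1-\delta_\mu-\delta_\nu-\delta_\tau>0$.

We state estimates for $\mu$ and $\delta=\delta_\mu$; they apply equally to $\nu$ and $\tau$. For large $n$,
\begin{equation}\label{eq:hyp}
\varpi\, m_1(\mu)\le n^\delta,\qquad m_r(\mu)\le n^{r\delta}\quad(r\ge2).
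\end{equation}
Also, $\mu$ has $o(n)$ parts smaller than $1/\delta$. Thus parts of $\mu$ with sum $a$ number at most $\delta a+o(n)$, and $g\ge\eps n-o(n)$. Put
\[ \Xi=\varpi^{-m_1(\mu)-m_1(\nu)-m_1(\tau)} . \]
This equals $1$ in case (I) and $e^{O(\sqrt n\log n)}$ in case (II). The letter $C$ denotes constants that depend at most on $A$ and the three $\delta$'s.

\subsection{Complex values of the parameter}
We work in the region
\[ \D=\{y:\ \tfrac14\le|y|\le4,\ \ |\arg y|\le\pi-(\log n)^{-2}\}, \]
and we write $v=|y|$. On $\D$ one has $|(y)_m|=m!\,n^{O(1)}$ for $m\le n$, and $N_\bl(v)^{1/2}$ is within a factor $4^{|\bl|}$ of $H_\bl$.

We use Bernstein's inequality in the following form. A polynomial of degree at most $d$ that is bounded by $B$ on a fixed segment is bounded by $C^dB$ on a fixed disc. The same holds for a sum of absolute values of such polynomials, as one sees by choosing phases.

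\begin{lemma}\label{lem:PL}
Let $f$ be a Laurent polynomial and let $(\gamma_i,\gamma_i')$ be nonzero pairs of nonnegative numbers. Suppose that $|f(y)|\le e^{B(1+y^{1/3})}\prod_i(\gamma_i+\gamma_i'y)^{1/2}$ for all $y>0$, where $B\ge0$. Then for all complex $y\neq0$,
\[ |f(y)|\le e^{B(1+2v^{1/3})}\prod_i\big(\sqrt{\gamma_i}+\sqrt{\gamma_i'v}\big). \]
\end{lemma}
\begin{proof}
The function $f(-z^2)\,e^{-B(1+2z^{2/3})}\big/\prod_i(\sqrt{\gamma_i}+\sqrt{\gamma_i'}\,z)$ is holomorphic for $\Re z>0$. It grows at most polynomially at $0$ and at $\infty$, and it is bounded by $1$ on the rest of the imaginary axis. Apply the Phragm\'en--Lindel\"of principle.
\end{proof}

\begin{lemma}\label{lem:loss}
Let $\bl$ have size $d\le n$, and let $s(\bl)$ count its boxes of weight at most $n^{0.7}$. For $y\in\D$, taking the product over the linear factors $\gamma+\gamma'y$ of $N_\bl$,
\[ \prod\frac{(\sqrt\gamma+\sqrt{\gamma'v})^2}{|\gamma+\gamma'y|}\le L_\bl:=(\log n)^{C(s(\bl)+dn^{-0.1})} . \]
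In particular $|N_\bl(y)|\ge N_\bl(v)/L_\bl$.
\end{lemma}
\begin{proof}
For a box put $\zeta=(\min(\A,\Lg)+1)/(\max(\A,\Lg)+1)$. Its two factors are at most $1+C\sqrt\zeta$ if $\zeta\le1/100$, and at most $C(\log n)^2$ in any case. So each is at most $(\log n)^{C\sqrt\zeta}$, and it remains to bound $\sum\sqrt\zeta$.

A box with $j>n^{0.7}$ lies in one of at most $dn^{-0.7}$ rows, and it has $\Lg+1\le n^{0.3}$. Hence $\zeta\le n^{-0.2}$ unless it is among the last $n^{0.5}$ boxes of its row. Columns are symmetric. Thus $\sum\sqrt\zeta\le s(\bl)+O(dn^{-0.1})$.
\end{proof}

\section{Removing a row from a Jack polynomial}\label{sec:row}

\subsection{An inverse Pieri rule}

\begin{lemma}\label{lem:shift}
Let $y>0$. On symmetric functions of degree at most $d$, the two substitutions $\Sigma_\pm\colon p_r\mapsto p_r\pm1$ have norm at most $\Omega(d)$, where
\[ \log\Omega(d)=C\min\big(\sqrt{d(1+y)},\ d^{2/3}(1+y)^{1/3}\big). \]
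\end{lemma}
\begin{proof}
In the variables $x_r=p_r\sqrt{y/r}$ the monomials $\prod x_r^{j_r}/\sqrt{j_r!}$ are orthonormal, and $\Sigma_\pm$ shifts $x_r$ by $\pm\sqrt{y/r}$. For one variable and $0<q<1$,
\[ \sum_jq^j\frac{\|(x+b)^j\|^2}{j!}=\sum_{i,l}\binom{i+l}i\frac{q^{i+l}b^{2l}}{l!}=\frac1{1-q}\exp\frac{qb^2}{1-q}. \]
Hence, for $z>0$, the operator $\Sigma_\pm e^{-z\deg}$ has squared Hilbert--Schmidt norm $\prod_r(1-e^{-2rz})^{-1-y}$. The logarithm of the norm in question is therefore at most $zd+C(1+y)\min(z^{-1},z^{-2})$. Optimize over $z$.
\end{proof}

\begin{lemma}\label{lem:row}
Let $\la=(m,\rho)\vdash d$. Then
\begin{equation}\label{eq:row}
K_\la=\sum_{\sigma\subset\rho}u_\sigma\,Q_{d-|\sigma|}K_\sigma,\qquad u_\rho=\prod_{j\le m}(m-j+1+y\rho'_j).
\end{equation}
Each $u_\sigma N_\sigma$ is a Laurent polynomial in $y$, and for $y>0$
\[ |u_\sigma|\le2d^2(1+1/y)\,\Omega(2|\rho|)^2\,(N_\la/N_\sigma)^{1/2}. \]
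\end{lemma}
\begin{proof}
For $\sigma\subset\rho$, the Pieri rule writes $Q_{d-|\sigma|}Q_\sigma$ as $Q_{(d-|\sigma|,\sigma)}$ plus a combination of the $Q_{(d-|\sigma'|,\sigma')}$ with $\sigma'\subsetneq\sigma$. Inverting this unitriangular system gives \eqref{eq:row}.

For a homogeneous symmetric function $f$ put
\[ I_af=\sum_ix_i^a\,f(x_1,\dots,\widehat{x_i},\dots)=\sum_jp_{a+j}\,(\Sigma_-f)_{\deg f-j}, \]
where the subscript selects a homogeneous component. Multiplication by $p_r$ into degree $d$ has norm at most $\sqrt{d/y}$. So for $a=d-|\sigma|$,
\[ \|I_aK_\sigma\|\le d\sqrt{d/y}\;\Omega(|\rho|)\,\|K_\sigma\| . \]
The adjoint of multiplication by $Q_b$ is a component of $\Sigma_+$: it extracts the coefficient of $x_0^b$ from $F(x_0,x_1,\dots)$. Since $K_\sigma$ has degree at most $\rho_1$ in each variable,
\[ \langle I_aK_\sigma,Q_bK_{\sigma'}\rangle=\delta_{ab}\,\delta_{\sigma\sigma'}N_\sigma\qquad\text{for }b>\rho_1 . \]
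If $m>\rho_1$, this gives $u_\sigma N_\sigma=\langle I_aK_\sigma,K_\la\rangle$, and both claims follow.

If $m=\rho_1$, it gives $u_\sigma N_\sigma=\langle I_aK_\sigma,K_\la-u_\rho Q_mK_\rho\rangle$ for $\sigma\ne\rho$. Now $d\le2|\rho|$, so $\|Q_mK_\rho\|\le\Omega(2|\rho|)\|K_\rho\|$. Moreover
\[ \frac{u_\rho^2N_\rho}{N_\la}=\prod_{\text{first row}}\frac{\A+1+y\Lg}{\A+y+y\Lg}\le\max\Big(1,\frac{m!}{(y)_m}\Big)\le m(1+1/y). \]
The claims follow again.
\end{proof}

By duality there is a column version of Lemma~\ref{lem:row}. In it $\rho$ is $\la$ without its first column, $e_a$ replaces $Q_a$, and $1/y$ replaces $y$ in the factor preceding $(N_\la/N_\sigma)^{1/2}$.

\begin{corollary}\label{cor:row}
For $d\le n$ and $y\in\D$, the coefficients in the row and column versions satisfy
\[ |u_\sigma(y)|\le e^{Cn^{2/3}}L_\la^2\,\big(N_\la(v)/N_\sigma(v)\big)^{1/2}. \]
\end{corollary}
\begin{proof}
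For rows, apply Lemma~\ref{lem:PL} to $y\,u_\sigma N_\sigma$ with $B=Cn^{2/3}$. Then use Lemma~\ref{lem:loss} and $L_\sigma\le L_\la$. Columns follow by duality.
\end{proof}

\subsection{A bound on Jack characters}

\begin{proposition}\label{prop:char}
Let $y\in[\frac12,2]$ and let $\varphi\ge1$ be a non-increasing function on $[1,d]$. Let $\tn\cdot$ be a submultiplicative seminorm with $\tn1\le1$ and $\tn{Q_a},\tn{e_a}\le(C_1\varphi(a))^a$ for $1\le a\le d$. Then for $\la\vdash d$,
\[ \tn{K_\la}\le C_0^d\,N_\la^{1/2}\prod_{\la}\varphi(w), \]
where $C_0$ depends only on $C_1$.
\end{proposition}
\begin{proof}
We use induction on $d$. Put $m=\max(\la_1,\la_1')\ge\sqrt d$ and remove a row or column of length $m$ by Lemma~\ref{lem:row}. This writes $K_\la/\|K_\la\|$ as a combination of products $X\,K_\sigma/\|K_\sigma\|$, with $X\in\{Q_a,e_a\}$ and $a=d-|\sigma|\ge m$. The absolute values of the coefficients add up to at most $e^{C\sqrt d}\le e^{Cm}$.

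The $a$ boxes of $\la\setminus\sigma$ have weight at most $m\le a$, so $\varphi(a)^a\le\prod_{\la\setminus\sigma}\varphi(w)$. Each product thus has seminorm at most $C_1^aC_0^{d-a}\prod_\la\varphi(w)$. It suffices to take $C_0=e^CC_1$.
\end{proof}

We apply this to the submultiplicative seminorm
\[ \tn f_\mu=\sum_S\varpi^{m_1(\mu_S)}\,|\langle p_{\mu_S},f\rangle| . \]
Let $a\le n$ and $z=(a/n)^\delta$. Then
\[ \tn{Q_a}_\mu\le z^{-a}\exp\Big(\varpi m_1(\mu)z+\sum_{r\ge2}m_r(\mu)z^r\Big). \]
By \eqref{eq:hyp}, each term in the exponent with $r\delta<1$ is at most $a$, and the others add up to at most $a$. Also $\tn{e_a}_\mu\le2^a\tn{Q_a}_\mu$ for $y\in[\frac12,2]$. So we may take $\varphi(a)=(n/a)^\delta$. With \eqref{eq:deg} and Bernstein's inequality we obtain
\begin{equation}\label{eq:char}
\tn{K_\bl}_\mu\le C^d\,H_\bl\,(n^d/W_\bl)^\delta\qquad(|\bl|=d\le n,\ \ |y|\le4).
\end{equation}

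\section{Negligible tuples}\label{sec:far}

\subsection{Tuples with a dominant row}

\begin{proposition}\label{prop:tail}
For $y\in\D$ and $1\le k\le n/20$,
\[ \sum_{\bl\text{ of level }k}|T_\bl(y)|\le\Xi\,n^C\,n!\,\Big(C\max\big(k/n,\ n^{-0.2}\big)^\eps\Big)^k . \]
\end{proposition}
\begin{proof}
Let $\la=(m,\rho)$, with $m=n-k$, be the large member of $\bl$. Let $\bl^-$ be the tuple of size $k$ obtained by replacing $\la$ with $\rho$. Write $H,W,s$ for $H_{\bl^-},W_{\bl^-},s(\bl^-)$.

The first-row boxes with $j>\rho_1$ contribute $(m-\rho_1)!\,(y)_{m-\rho_1}$ to $N_\la$. For the other first-row boxes, both linear factors are comparable to $\A+1$. So $|N_\la/N_\rho|$ is within a factor $n^CC^k$ of $m!^2$ on $\D$. By Lemma~\ref{lem:loss},
\[ |N_\bl(y)|\ge n^{-C}C^{-k}(\log n)^{-Cs}\,m!^2H^2 . \]

For $y\in[\frac12,2]$, expand $K_\la$ by Lemma~\ref{lem:row} and use $\langle p_\kappa,Q_a\rangle=1$ and \eqref{eq:char}. Since $n^{|\sigma|}/W_\sigma\le n^{|\rho|}/W_\rho$ for $\sigma\subset\rho$, we get
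\[ |\langle p_\mu,K_\bl\rangle|\le\varpi^{-m_1(\mu)}\,n^CC^k\,m!\,H\,(n^k/W)^\delta . \]
This pairing has degree at most $k$ by \eqref{eq:deg}, so the bound extends to $|y|\le4$. Using \eqref{eq:HW} and $m!\,n^k\le2^kn!$, we find
\[ |T_\bl|\le\Xi\,n^CC^k(\log n)^{Cs}\,n!\,(W/n^k)^\eps . \]
Finally, $W/n^k\le\max(k/n,n^{-0.2})^k\,n^{-0.1s}$, and there are at most $C^k$ tuples of level $k$.
\end{proof}

Fix $0<\eta_0\le1/20$ so small that $C\eta_0^\eps\le\frac12$ for the constant $C$ of Proposition~\ref{prop:tail}.

\subsection{Tuples with no dominant row or column}
Here we cannot afford to lose a constant factor per box in the long rows and columns. We therefore remove these at the complex value of $y$ itself.

\begin{proposition}\label{prop:far}
There is $c>0$ such that, for large $n$ and $y\in\D$ with $v\le e^{1/n}$, the tuples whose rows and columns are all shorter than $(1-\eta_0)n$ satisfy $\sum|T_\bl(y)|\le n!\,e^{-cn}$.
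\end{proposition}
\begin{proof}
Let $\theta>0$ be a small constant, to be chosen last. The constants $C$ do not depend on $\theta$, but $C_\theta$ and the terms $o(n)$ may. Let $t$ be the number of boxes of $\bl$ with $w\le4\theta n$. Put
\[ V_\bl=\prod_{(i,j)\in\bl}\max(j,vi),\qquad\widehat K_\bl=K_\bl/N_\bl(v)^{1/2}. \]
Let $\Gamma$ stand for any quantity of the form $e^{o(n)}(\log n)^{C_\theta s(\bl)}C^t$. Note that $\Xi=e^{o(n)}$.

\emph{Step 1: removing long rows and columns.} Call $\la$ \emph{long} if $\max(\la_1,v\la_1')\ge\theta n$. Apply Corollary~\ref{cor:row} to a long member, removing its first row if $\la_1\ge v\la'_1$ and its first column otherwise. Repeat in each resulting term while some member is long. Every step removes at least $\theta n/2$ boxes, so there are at most $2/\theta$ steps.

Thus $\widehat K_\bl$ is a combination of $e^{o(n)}$ products $X_1\cdots X_p\widehat K_\bs$ with coefficients at most $\Gamma$. The diagrams $\sigma^i\subset\la^i$ are not long, so $|\bs|\le t$. Each $X_i$ is $Q_{n_i}$ or $e_{n_i}$; put $v_i=1$ or $v_i=v$ accordingly.

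Consider a row step, with $\la=(m,\rho)$, $\sigma\subset\rho$ and $a=|\la|-|\sigma|$. We have $V_\la/V_\rho=\prod_{j\le m}\max(j,v\la'_j)$ and $\la'_j\le n/j$. Hence
\begin{equation}\label{eq:V}
m!\le V_\la/V_\rho\le m!\,e^{O(\sqrt n\log n)},\qquad V_\rho/V_\sigma\le m^{a-m}\le a!/m! .
\end{equation}
In a column step the same bounds hold with $m!$, $a!$ and $m^{a-m}$ replaced by $m!\,v^m$, $a!\,v^a$ and $(vm)^{a-m}$. Therefore
\begin{equation}\label{eq:V2}
V_\bl\le e^{o(n)}\,V_\bs\prod_in_i!\,v_i^{n_i}.
\end{equation}

\emph{Step 2: the pairings.} Put $z_i=(n_i/n)^\delta$. The number of ways to distribute the parts of $\mu_S$ into $p$ classes with sums $n_1,\dots,n_p$ is at most
\[ \prod_iz_i^{-n_i}\prod_{j\in S}\sum_iz_i^{\mu_j}. \]
The inner sum is at most $1$ if $\delta\mu_j\ge1$, and it is at most $p$ for the other $o(n)$ parts. A class with sum $n_i$ has at most $\delta n_i+o(n)$ parts. Since $v\le e^{1/n}$, it follows that
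\[ |\langle p_{\mu_S},X_1\cdots X_p\rangle|\le e^{o(n)}\prod_i\Big(\frac n{n_iv_i}\Big)^{\delta n_i}. \]
By \eqref{eq:char}, $\tn{\widehat K_\bs}_\mu\le C^t(n^{|\bs|}/V_\bs)^\delta$. Together with \eqref{eq:V2} and Stirling's formula, this gives
\[ |\langle p_\mu,\widehat K_\bl\rangle|\le\Gamma\,(n!/V_\bl)^\delta . \]

\emph{Step 3: the norm.} Run the removal procedure, always taking $\sigma=\rho$. In a row step,
\[ \Big(\frac{N_\la(v)}{N_\rho(v)}\Big)^{1/2}\le m!\prod_{j\le m}\Big(1+\frac{v\la'_j}{m-j+1}\Big)\le m!\,n^{C_\theta}, \]
because $\la'_j\le n/j$ and $m\ge\theta n/2$. A column step gives $m!\,v^mn^{C_\theta}$. Compare with the lower bound in \eqref{eq:V}, and use \eqref{eq:HW} for the remaining boxes. This yields $N_\bl(v)^{1/2}\le\Gamma V_\bl$.

Now $V_\bl\le eW_\bl$. By Step 2 and Lemma~\ref{lem:loss},
\[ |T_\bl|\le\Gamma\,n!\,(W_\bl/n!)^\eps\le n!\,e^{o(n)}\prod_\bl f(w), \]
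where
\[ f(w)=(ew/n)^\eps\;C^{\mathbf 1[w\le4\theta n]}\;(\log n)^{C_\theta\mathbf 1[w\le n^{0.7}]} . \]

\emph{Step 4: summation.} Choose $\theta_1>0$, independently of $\theta$, such that $f(w)\le1/8$ for $w\le\theta_1n$ and large $n$. At most $2/\theta_1$ rows and columns are longer than $\theta_1n$, and they overlap in $O(1)$ boxes. Along one of them, of length $L$, the product of $f(w)$ is at most
\[ e^{o(n)}(L/n)^{\eps L}C^{4\theta n}\le e^{o(n)}(1-\eta_0)^{\eps L}C^{4\theta n}. \]
The remaining boxes, say $k$ in number, have $w\le\theta_1n$. For given $k$ there are at most $e^{o(n)}4^k$ tuples, since only boundedly many members contain such a row or column. As $(1-\eta_0)^\eps\ge\frac12$, the total is at most
\[ n!\,e^{o(n)}C^{8\theta n/\theta_1}\sum_k(1-\eta_0)^{\eps(n-k)}2^{-k}\le n!\,e^{o(n)}C^{8\theta n/\theta_1}(1-\eta_0)^{\eps n}. \]
Choose $\theta$ small enough.
\end{proof}

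\section{Tuples of small level}\label{sec:near}

Put $S_k=T_{(n)}^{-1}\sum_{\bl\text{ of level }k}T_\bl$, so that $S_0=1$. This section proves the following.

\begin{proposition}\label{prop:near}
Uniformly on $\D$, one has $\sum_{k\le\eta_0n}S_k=e^{-\xi}+o(1)$.
\end{proposition}

\subsection{Case (I)}
Here $\xi=o(1)$ and $\Xi=1$. Since $|T_{(n)}|\ge n^{-C}n!$, Proposition~\ref{prop:tail} disposes of all $k$ beyond a large constant.

Fix $k\ge1$ and put $m=n-k$. For $y\in[\frac12,2]$ the Pieri coefficients in the proof of Lemma~\ref{lem:row} are bounded, so $u_\sigma=O(m!)$. By \eqref{eq:char}, a tuple of level $k$ has $\langle p_\mu,K_\bl\rangle=O(n!\,n^{-(1-\delta)k})$. By \eqref{eq:deg} this persists for $|y|\le4$. On $\D$ we also have $N_{(n)}/N_\bl=O(n^{2k}(\log n)^{4k})$. Hence $S_k=O(n^{-\eps k}(\log n)^{4k})=o(1)$. \qed

\subsection{Case (II): an exact formula}
Now the individual terms can be exponentially large in $\sqrt n$, and we must exhibit cancellation. Proposition~\ref{prop:tail} disposes of $k>n^{0.51}$.

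Put $\pi_r=yp_r$, and define a linear form by
\[ \mathrm{ev}_\mu(\pi_\kappa)=\prod_rr^{m_r(\kappa)}\,m_r(\mu)\,(m_r(\mu)-1)\cdots(m_r(\mu)-m_r(\kappa)+1). \]
Then $\langle p_\mu,Q_aF\rangle=\mathrm{ev}_\mu(F)$ for $F$ of degree $n-a$. Let $\mathrm{ev}=\mathrm{ev}_\mu\otimes\mathrm{ev}_\nu\otimes\mathrm{ev}_\tau$.

Let $\rho\vdash d\le k$ and $m=n-k$. By Lemma~\ref{lem:row}, $K_{(m,\rho)}=u_\rho\sum_jQ_{m+j}f_j$. Here $f_0=K_\rho$, and $f_j$ lies in the span of the $K_\sigma$ with $\sigma\subset\rho$ and $|\sigma|=d-j$.

Write $\partial_r=\partial/\partial p_r$. Each $K_\la$ is an eigenfunction of the Laplace--Beltrami operator \cite{Sta}
\[ D=\frac12\sum_{r,s}\big(rs\,p_{r+s}\partial_r\partial_s+y(r+s)p_rp_s\partial_{r+s}\big)+\frac{1-y}2\sum_rr(r-1)p_r\partial_r , \]
and the eigenvalue $c(\la)$ is the sum of the contents. From $r\partial_rQ_a=yQ_{a-r}$ and $aQ_a=y\sum_rp_rQ_{a-r}$ we obtain
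\[ D(Q_af)=Q_a\Big(\binom a2+D\Big)f+\sum_{s\ge1}\Big((a+s)Q_{a+s}-y\sum_{r=1}^sp_rQ_{a+s-r}\Big)s\partial_sf . \]
The $Q_a$ are algebraically independent and $m>d$. So we may compare coefficients of $Q_{m+j}$ in the eigenvalue equation for $K_{(m,\rho)}$. This gives
\begin{equation}\label{eq:rec}
\Big(jm+\binom j2+jy+D-c(\rho)\Big)f_j=-\sum_{s=1}^j\Big((m+j)s\partial_s-y\sum_{r\ge1}(r+s)p_r\partial_{r+s}\Big)f_{j-s}.
\end{equation}
Thus $f^\rho=\sum_jf_j$ is a rational function of $n$. We now allow $n$ to be complex. The condition $\sigma\subset\rho$ on the support persists, because it holds at all large integers.

Let $\Z=\sum_\rho K_\rho^{\otimes3}/N_\rho$, graded by $|\rho|$. In $S_k$, the sum over the position of the large member cancels the factor $1/q$, and the sum over the other members produces $\Z^{-1}$. The first-row hooks telescope along the columns of $\rho$. We obtain $S_k=\mathrm{ev}(\widehat S_k)$, where
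\begin{equation}\label{eq:Shat}
\widehat S_k=\sum_{|\rho|\le k}U_\rho\,\frac{(f^\rho)^{\otimes3}}{N_\rho}\,(\Z^{-1})_{k-|\rho|},
\end{equation}
\[ U_\rho=\prod_{i=1}^k\frac{n-i+y}{(n-i+1)^2}\;\prod_{\rho}\frac{(m-c+y)^2(m-c-1+y)}{(m-c)^2(m-c-1+2y)} . \]
Expand at $n=\infty$ as $\widehat S_k=\sum_{i\ge0}n^{-k-i}\widehat S_{k,i}$.

\subsection{Case (II): the degree of the expansion}

\begin{lemma}\label{lem:poly}
Let $\Phi$ be a symmetric polynomial, and let $\Phi(\bl)$ be its value at the contents of $\bl$. For any three partitions of $n$, the sum $y\sum_\bl\Phi(\bl)T_\bl$ is a polynomial in $y$. The coefficients of $\sum_{\rho\vdash d}\Phi(\rho)K_\rho^{\otimes3}/N_\rho$ are Laurent polynomials in $y$.
\end{lemma}
\begin{proof}
Use Theorem~\ref{thm:known}(c) with additional tensor factors. Specialize each additional factor by $p_r\mapsto u$, with its own variable $u$. This sends $J_\la^{(\alpha)}$ to $\prod_\la(u+c/y)$ \cite{Sta}. Extracting coefficients in these variables produces all products of elementary symmetric polynomials in the contents. Exponentiating first gives the second claim.

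For the first claim, let $\Phi$ be homogeneous of degree $l$ and call the sum $B(y)$. The same extraction shows that $y^{-g-l}B(y)$ is a polynomial in $1/y$. By \eqref{eq:dual}, it equals $\pm B(1/y)$.
\end{proof}

\begin{lemma}\label{lem:degree}
$\widehat S_{k,i}$ is a polynomial in $y$ and the three families $(\pi_r)$, of total degree at most $2k+i$, where each of these variables has degree $1$.
\end{lemma}
\begin{proof}
\emph{Growth.} Give a rational function of $y$ its degree at infinity. Since $J_\rho^{(\alpha)}$ is polynomial in $\alpha$, the degree of $K_\rho$ is at most $|\rho|$. The degree of $N_\rho$ is at least $|\rho|$. So $\Z_d$ and $(\Z^{-1})_d$ have degree at most $2d$.

In the variables $\pi_r$, all operators in \eqref{eq:rec} are polynomial in $y$. The operator $\partial_s=y\,\partial/\partial\pi_s$ does not raise the degree. The operators $D$, $c(\rho)$ and $yp_r\partial_{r+s}$ raise it by at most one. Hence each power of $1/n$ in $f^\rho$ costs at most one degree. The same is true of $n^kU_\rho$. So $\widehat S_{k,i}$ has degree at most $2k+i$, and it remains to show that it has no poles in $y$.

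\emph{Poles at $y\neq0$.} By \eqref{eq:rec} and \eqref{eq:Shat}, $\widehat S_{k,i}$ is built from sums $\sum_{\rho\vdash d}\Phi(\rho)K_\rho^{\otimes3}/N_\rho$ by products and by operators that are polynomial in $y$. By Lemma~\ref{lem:poly} it is a Laurent polynomial in $y$.

\emph{The pole at $y=0$.} Let $n>3k$ be an integer and let $\mu,\nu,\tau\vdash n$ be arbitrary. At $y=0$ the multiset of contents of a tuple determines its longest row. By Hermite interpolation and symmetrization, choose $\Phi$ equal to $1$ to high order at the multisets of level $k$, and vanishing to high order at the others. Since $yT_{(n)}$ is finite and nonzero at $y=0$, Lemma~\ref{lem:poly} shows that $S_k$ is regular there.

The forms $\mathrm{ev}_{\kappa\cup(n-|\kappa|)}$ with $|\kappa|\le k$ are triangular with respect to the $\pi_\kappa$ with $|\kappa|\le k$. So $\widehat S_k$ is regular at $y=0$ for all large integers $n$. Its polar coefficients at $y=0$ are rational in $n$, hence identically zero. The denominators of $\widehat S_k$ are products of polynomials in $y$ and of forms $n+\gamma+\gamma'y$. The expansions at $y=0$ and at $n=\infty$ therefore commute, and $\widehat S_{k,i}$ is regular at $y=0$.
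\end{proof}

\subsection{Case (II): the size of the expansion}
For a polynomial $F$ in the variables $\pi_r$, let $\tn F_M$ be the value at $\pi_r=M$ after all coefficients are replaced by their absolute values. This norm is submultiplicative.

Let $F_d$ be the $d$-th component of $\log\Z$. By Theorem~\ref{thm:known}(b),
\begin{equation}\label{eq:Fd}
F_d\ \text{ has degree at most $d+2$ in the variables }\pi_r .
\end{equation}

\begin{lemma}\label{lem:size}
For $k\ge1$, $M=k^{5/6}$ and $|y|\le4$, one has $\tn{\widehat S_{k,i}}_M\le(Ck^{3/2})^k(Ck^{9/5})^i$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:degree} and Bernstein's inequality, we may assume $y\in[\frac12,2]$. By Cauchy's inequality, it then suffices to prove $\tn{n^k\widehat S_k}_M\le(Ck^{3/2})^k$ for complex $n$ with $|n|\ge Ck^{9/5}$. For such $n$ we have $|n^kU_\rho|\le C^k$.

For any $M'\ge1$ one has $\tn{Q_a}_{M'}=(M')_a/a!$ and $\tn{e_a}_{M'}\le2^a(M')_a/a!$. So Proposition~\ref{prop:char} applies to $\tn\cdot_{M'}$ with $\varphi(a)=\max(1,M'/a)$. By \eqref{eq:HW},
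\begin{equation}\label{eq:phi}
N_\rho^{1/2}\prod_\rho\varphi(w)^3\le C^{|\rho|}\prod_\rho\max\big(w,\,M'^3/w^2\big).
\end{equation}

\emph{The large member.} On the span containing $f_j$, the operator on the left of \eqref{eq:rec} is diagonal. Its entries have modulus at least $j|m|/2$, because $|c(\sigma)-c(\rho)|\le2jk$. On the right, $s\partial_s$ has Hilbert space norm at most $\sqrt{2k}$, and the other operator has norm at most $2k^2$. Hence
\[ j\|f_j\|\le C\sqrt k\sum_{i<j}\|f_i\|,\qquad\text{so}\qquad\|f_j\|\le\frac{(C\sqrt k)_j}{j!}\|K_\rho\|\le C^k\|K_\rho\| . \]
Only diagrams $\sigma\subset\rho$ occur in $f^\rho$. Proposition~\ref{prop:char} and \eqref{eq:phi} therefore give
\[ \tn{f^\rho}_M^3/N_\rho\le C^k\prod_\rho\max(w,M^3/w^2). \]
Suppose that $l$ boxes have $w\le M$. The $i$-th smallest weight is at least $\sqrt i$, and all weights are at most $k$. So the last product is at most $k^{|\rho|-l}M^{3l}/l!\le e^kk^{3|\rho|/2}$.

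\emph{The small members.} Let $d\le k$ and take $M'=d^{1/3}$. Proposition~\ref{prop:char} and \eqref{eq:phi} give $\tn{\Z_l}_{M'}\le(Cd)^l$ for $l\le d$. Hence $\tn{F_d}_{M'}\le(Cd)^d$. By \eqref{eq:Fd},
\[ \tn{F_d}_M\le(M/M')^{d+2}(Cd)^d\le M^2(Cd^{2/3}M)^d . \]
Take $t=c_0k^{-3/2}$ with a small constant $c_0>0$. Then
\[ \sum_{d\le k}\tn{F_d}_M\,t^d\le k^{5/3}\sum_{d\le k}(Cc_0)^d(d/k)^{2/3}\le k . \]
Since $\Z^{-1}=\exp(-\sum F_d)$, it follows that $\tn{(\Z^{-1})_l}_M\le e^kt^{-l}$ for $l\le k$. Inserting both bounds in \eqref{eq:Shat} completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:near} in case (II)]
Condition (II) gives $|\mathrm{ev}_\mu(\pi_\kappa)|\le(2A)^{|\kappa|}n^{\ell(\kappa)/2}$. Let $1\le k\le n^{0.51}$, so that $M\le\sqrt n$. By Lemmas~\ref{lem:degree} and~\ref{lem:size}, for $|y|\le4$,
\[ n^{-k-i}|\mathrm{ev}(\widehat S_{k,i})|\le C^kn^{-k-i}\Big(\frac{\sqrt n}M\Big)^{2k+i}\tn{\widehat S_{k,i}}_M\le\big(Ck^{-1/6}\big)^k\Big(\frac{Ck^{29/30}}{\sqrt n}\Big)^i . \]
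The last ratio is $O(n^{-0.007})$. So the series in $i$ converges uniformly. It equals $S_k$ on $[\frac12,2]$, and hence on $\D$. The terms with $i\ge1$ contribute $o(1)$ in total, and those with $i=0$ are dominated by a convergent series.

It remains to evaluate $n^{-k}\mathrm{ev}(\widehat S_{k,0})$ for fixed $k$. At $n=\infty$ the recursion \eqref{eq:rec} becomes $jf_j=-\sum_ss\partial_sf_{j-s}$. Thus $f^\rho=\Sigma_-K_\rho$, which is the substitution $\pi_r\mapsto\pi_r-y$. Consequently
\[ \sum_k\widehat S_{k,0}\,t^k=\exp\sum_{d\ge1}t^d\big(F_d(\pi-y)-F_d(\pi)\big). \]
By \eqref{eq:Fd}, the $d$-th difference has degree at most $d+1$ in the $\pi_r$, which is less than $2d$ for $d\ge2$. Denote the three copies of $\pi_1$ by $\pi_1,\pi_1',\pi_1''$. Since $F_1=\pi_1\pi_1'\pi_1''/y$, the part of $\widehat S_{k,0}$ of degree $2k$ in the $\pi_r$ is
\[ (-\pi_1\pi_1'-\pi_1\pi_1''-\pi_1'\pi_1'')^k/k! . \]
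Hence $n^{-k}\mathrm{ev}(\widehat S_{k,0})=(-\xi)^k/k!+O(n^{-1/2})$. Summing over $k$ gives the result.
\end{proof}

\section{Zeros and positivity}\label{sec:zeros}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Combine \eqref{eq:Theta} and \eqref{eq:dual} with Propositions~\ref{prop:far} and~\ref{prop:near}. Uniformly for $y\in\D$ with $|y|\le e^{1/n}$,
\begin{equation}\label{eq:asym}
\frac{\Theta(y)}{R(y)}=e^{-\xi}\big(1+B(y)\big)+o\big(1+|B(y)|\big),\qquad B(y)=(-y)^g\prod_{j=1}^{n-1}\frac{j+y}{j+1/y}.
\end{equation}
Recall that $\xi$ is bounded and that $\eps n/2\le g\le n$.

\emph{Step 1: the disc $|y|\le\frac14$.} The function $E=\Theta/R-e^{-\xi}$ is a polynomial of degree at most $2n$. For $y\in\D$ with $|y|\le\frac34$, the term $B$ is exponentially small, so $E=o(1)$. By Bernstein's inequality, $|E|\le C^n$ on the unit disc.

Put $l=\lfloor\log^2n\rfloor$ and consider $E(y)\exp\big(-C'n(-4y/3)^l\big)$ on the domain
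\[ \{|y|<\tfrac14\}\cup\{|y|<\tfrac34,\ |\arg(-y)|<(\log n)^{-2}\}. \]
For $|y|\le\frac14$ the exponential factor is $1+o(1)$. On the two straight sides it has modulus at most $1$. On the outer arc it has modulus at most $e^{-C'n\cos1}$, which beats $C^n$ if $C'$ is large. So the function is $o(1)$ on the whole boundary. By the maximum principle, $E=o(1)$ for $|y|\le\frac14$.

In particular $\Theta$ has no zero in this disc, and $a_0=\Theta(0)=(e^{-\xi}+o(1))R(0)$. This is the asserted asymptotic formula.

\emph{Step 2: a neighbourhood of $y=1$.} Write $y=e^{-u}$. For $|u|\le1/n$, \eqref{eq:asym} reads
\[ e^\xi\,\Theta/R=1+(-1)^ge^{-gu}+o(1),\qquad|gu|\le1 . \]
If $g$ is even, this does not vanish. If $g$ is odd, then $\Theta(1)=0$ by \eqref{eq:Theta}. Dividing by $gu$ and applying the maximum principle to the error term, we get $e^\xi\,\Theta/(guR)=(1-e^{-gu})/(gu)+o(1)$. So $y=1$ is a simple zero, and the only zero with $|u|\le1/n$. In both cases $a_{\lfloor g/2\rfloor}\ne0$.

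\emph{Step 3: the right half-plane.} Let $G(x)=\sum_ia_ix^i$, so that $\Theta(y)=(1-y)^gG\big(y/(1-y)^2\big)$. Every $x\neq0$ with $\Re x\ge0$ equals $y/(1-y)^2$ for some $y=e^{-u}$ with $\Re u>0$ and $|\Im u|\le\pi$.

The condition $\Re(1/x)\ge0$ says that $\cosh(\Re u)\cos(\Im u)\ge1$. Since $\cosh t\cos t<1$ for $0<t\le\pi/2$, it forces $|\Im u|\le\min(\Re u,\pi/2)$. Thus $0\le\Re y\le\Re(1/y)$ and $|j+y|\le|j+1/y|$ for $j\ge1$.

If $|u|\ge1/n$, it follows that $|B(y)|\le e^{-g\Re u}\le e^{-\eps/3}$. Then \eqref{eq:asym} shows that $\Theta(y)\ne0$, provided $|y|\ge\frac14$. The other values of $y$ are covered by Steps 1 and 2.

So $G$ is a real polynomial of degree $\lfloor g/2\rfloor$ with $G(0)>0$, and all its roots have negative real part. It is therefore a product of linear and quadratic factors with positive coefficients. Hence all $a_i$ are positive, and they are integers by Theorem~\ref{thm:known}(c).
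\end{proof}

\section{Flat types and measures of non-orientability}\label{sec:flat}

\subsection{The boundary of the hyperbolic range}
Let $\sigma_1(m)$ be the sum of the divisors of $m$.

\begin{proposition}\label{prop:flat}
Let $(a,b,c)$ be $(3,3,3)$, $(2,4,4)$ or $(2,3,6)$, and let $n=cm$. If all parts of $\mu,\nu,\tau$ equal $a,b,c$ respectively, then
\[ h^\tau_{\mu,\nu}(\beta)=\sigma_1(m)\big((c-1)\beta^2+\beta+1\big). \]
\end{proposition}
\begin{proof}
Here $g=2$. By Theorem~\ref{thm:known}, it suffices to find $\sigma_1(m)$ rooted maps on the torus and $c\,\sigma_1(m)$ on the Klein bottle.

Rooted maps of this type correspond to subgroups of index $2n$ of the Euclidean reflection group of the triangle $(a,b,c)$ that act freely on the plane. This group is $T\rtimes D_c$, where $T$ is a lattice and $D_c$ is dihedral of order $2c$. Tori correspond to the $\sigma_1(m)$ sublattices of $T$ of index $m$.

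For a Klein bottle, the subgroup is generated by a sublattice $L$ of index $2m$ and an element $(t,s)$, where $s$ is one of the $c$ reflections of $D_c$. Let $u_0$ and $v_0$ be primitive vectors of $T$ along and perpendicular to the mirror of $s$. Freeness means that $(1+s)t\notin(1+s)L$. This forces $L=\mathbb Z\,iu_0\oplus\mathbb Z\,jv_0$ for some $i,j\ge1$, and we may normalize $(1+s)t=iu_0$. If this equation has a solution $t\in T$, it has $j$ solutions modulo $L$.

If $T=\mathbb Zu_0\oplus\mathbb Zv_0$, a solution exists exactly for even $i$, and the index condition is $ij=2m$. Otherwise $\mathbb Zu_0\oplus\mathbb Zv_0$ has index $2$ in $T$, a solution always exists, and the condition is $ij=m$. In both cases each reflection contributes $\sum_{j\mid m}j=\sigma_1(m)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
(a) Let $\mathsf p(n)$ be the number of partitions of $n$. For a uniformly random partition, the mean of $m_r$ is $\sum_{j\ge1}\mathsf p(n-rj)/\mathsf p(n)$. By the Hardy--Ramanujan formula this is $O(\sqrt n)$, uniformly in $r$. By Markov's inequality, (II) fails with probability $O(\sum_rA^{-r})$. Let $n\to\infty$ and then $A\to\infty$.

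(b) If the smallest part of $\mu$ is $a$, then $\delta(\mu)\le1/a$. Moreover $\frac1a+\frac1b+\frac1c<1$ implies $\frac1a+\frac1b+\frac1c\le\frac{41}{42}$. So (I) holds with $\eps=1/42$.

(c) For rectangular partitions with parts $a,b,c$ we have $g=2+n(1-\frac1a-\frac1b-\frac1c)$. If $g>2$, use (b). If $g=2$, use Proposition~\ref{prop:flat}. If $g\le1$, then $h^\tau_{\mu,\nu}$ is zero or equals $h^\tau_{\mu,\nu}(1)\beta^g$.

(d) Take $d_0\ge7$ larger than the size of every exception in (b). This gives the first claim. The Matching-Jack coefficient is $z_\tau\alpha^{\ell(\tau)}$ times the coefficient of $p_\mu\otimes p_\nu\otimes p_\tau$ in the sum under the logarithm in \eqref{eq:def}. It is a positive combination of products $\alpha^{\ell(\tau)-q}\prod_{i=1}^qh^{\tau^i}_{\mu^i,\nu^i}$ with $q\le\ell(\tau)$. Each triple that occurs again satisfies the hypothesis of (d). So the coefficient lies in $\mathbb Q_{\ge0}[\beta]$, and it lies in $\mathbb Z[\beta]$ by \cite{BD}. As for Conjecture~\ref{conj}, the required statistic then exists because of the known values at $\beta=0,1$ \cite{GJa}.
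\end{proof}

\subsection{Unhandled maps}
The root-deletion procedure of \cite[Section 3.1]{Dol} erases the edges at the root vertex in rotational order, ending with the second edge of the root corner. When it erases a bridge, it roots the detached component at the next corner along the root face. An edge is a \emph{handle} if erasing it increases the number of faces without disconnecting the map; this lowers $g$ by $2$. A map is \emph{unhandled} if no handle occurs.

\begin{proof}[Proof of Theorem~\ref{thm:mon}]
Proposition~\ref{prop:flat} gives $a_0=2(p+1)$. Consider the $3p$ rooted Klein bottles with $(i,j)=(1,p)$ in its proof.

The honeycomb lattice modulo $u_0$ is an infinite ladder drawn on a cylinder, with rungs alternately in front and behind. Every face is bounded by two edges of one rail, a rung, two edges of the other rail, and a rung. Our maps are segments of this ladder with $p$ rungs, closed at each end by an extra edge that forms a one-sided cycle with the last rung. The choice of $t$ determines the position of the root along the ladder. So in all but $O(1)$ of these maps the root is far from both ends. We claim that such a map is unhandled.

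List the vertices of the root face as $x_0,x_1,\dots$, starting at the root and going against its orientation. The procedure erases the edges at $x_0$, ending with $x_0x_1$. It then erases the edges at $x_1$, ending with $x_1x_2$, and so on, as long as the rest of the graph stays connected.

Let $x_lx_{l+1}$ be the first rung on this path, so that $l\le2$. The vertices $x_0,\dots,x_l$ lie on one rail, and erasing them leaves the graph connected. Both remaining edges at $x_{l+1}$ are now bridges, and the next step separates the two ends.

Up to this step the map contains a one-sided cycle, so $g$ has not dropped to $0$ and no handle has occurred. After it, each component contains a one-sided cycle and so has $g=1$. No handle can occur later, which proves the claim.

Let $U\ge3p-O(1)$ be the number of unhandled maps of our type. Any measure of non-orientability takes the value $2$ on them, $0$ on the $p+1$ tori, and $1$ on the other Klein bottles. Its generating polynomial is therefore
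\[ U\beta^2+(3p+3-U)\beta+p+1 . \]
The two questions in \cite{Dol} ask whether its value at $\beta=-1$ equals $U$, and whether it equals $h^\tau_{\mu,\nu}(-1)=2(p+1)$. Each equality, like Conjecture~\ref{conj} for this statistic, would force $U=2(p+1)$.
\end{proof}

\section{Concluding remarks}

We have not proved Conjecture~\ref{conj} in full. Both conditions of Theorem~\ref{thm:main} force the genus to be proportional to $n$, and we have not made the threshold on $n$ explicit. The theorem thus complements the results of \cite{Dol,CD}, which hold in small genus as well.

The simplest open case we know of is $g=2$. There $a_0$ is the number of maps on the Klein bottle minus the number on the torus.

\begin{question}
For every type with $g=2$, are there at least as many rooted maps on the Klein bottle as on the torus?
\end{question}

Our proof yields more than positivity, which suggests a stronger form of the conjecture.

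\begin{question}
Whenever $h^\tau_{\mu,\nu}\ne0$, is the polynomial $\sum_ia_ix^i$ free of zeros with $\Re x>0$?
\end{question}

\end{document}
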